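# Additional Productions Do Not Make Explicit Induction Equivalent to Cyclic Proofs, but Stratified Definitions Do

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berardi and Tatsuta separated the cyclic proof system CLKID$^\omega$ from the system LKID of explicit induction. Their counterexample depends on the absence of an auxiliary inductive predicate. This paper gives a sentence that has a cyclic proof and remains unprovable in LKID whatever new predicates and productions are added. This paper also shows that the result cannot be extended to productions with first-order side conditions: every sequent with a cyclic proof is provable in LKID after finitely many stratified definitions of that kind. No arithmetic is assumed.

## 1. Introduction

An inductive definition specifies a predicate as the least one closed under given rules, called productions [12]. Brotherston and Simpson [5] studied two classical systems for reasoning about such predicates. The system LKID applies an induction rule to a formula chosen in advance. The system CLKID$^\omega$ only makes case distinctions, but it allows a proof to loop, provided that every infinite path unfolds some inductive definition infinitely often. They proved that CLKID$^\omega$ contains LKID and conjectured the converse.

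Berardi and Tatsuta [2] refuted the conjecture by a statement called 2-Hydra. They also showed that LKID derives 2-Hydra from the axiom that $0$ is not a successor, once the productions for $\le$ are added. Their example therefore leaves open whether every cyclic proof can be replaced by explicit induction on *suitable auxiliary predicates*. Cohen and Rowe [7] met the same obstacle in transitive closure logic, where such predicates are built in.

The known equivalence theorems assume extra structure. This may be arithmetic [3, 11, 14], ordinal approximations [15], or a given transitive well-founded relation [9].

This paper answers the question for two meanings of "auxiliary predicate".

1. If auxiliary predicates are given by productions, the answer is negative. One sentence, the *clocked Hydra*, has a cyclic proof and is unprovable in **every** extension of LKID by new symbols and productions (Theorem 6.1).
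2. If productions may also use first-order formulas about earlier predicates as side conditions, the answer is positive for **every** cyclic proof, over every signature (Theorem 8.3).

As in [2], unprovability is shown by a Henkin model. The new difficulty is that the model must interpret productions about which we know nothing.

The positive result rests on a dichotomy. In a model of all stratified definitions, either every inductive set has a definable ranking, or all nested least and greatest fixed points of Horn operators exist. The first case is essentially the known one. In the second we construct an induction invariant from a parity game.

The paper is organized as follows. Section 2 defines the two kinds of extension. Section 3 gives the clocked Hydra and its cyclic proof. Section 4 defines a structure that falsifies it, and Section 5 interprets arbitrary inductive predicates in that structure. Section 6 proves the main theorem. Section 7 proves the dichotomy, and Section 8 the equivalence for stratified extensions. Section 9 concludes.

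## 2. Inductive Definitions, Henkin Models and Extensions

We use the systems of [5], which are also recalled in [2]. An inductive definition system $(\Sigma,\Phi)$ consists of a signature with ordinary and inductive predicate symbols, and a finite set of productions. A production has finitely many atomic premises, and its conclusion is an inductive atom.

In a cyclic proof, open leaves (*buds*) point to equal inner sequents (*companions*). The *global trace condition* requires an infinitely progressing trace along a tail of each infinite path. The two sides of a sequent are sets, so a rule may keep its principal formula.

Throughout, *definable* means first-order definable with parameters. A tuple of relations, one for each inductive predicate, is *closed* if it satisfies the productions. A *standard model* interprets the inductive predicates by the least closed tuple. A *Henkin model* interprets them by the least definable closed tuple. The latter condition is expressed by a first-order axiom scheme.

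**Theorem 2.1** ([5]). *A sequent is provable in LKID if and only if it is true in all Henkin models. Every theorem of LKID is a theorem of CLKID$^\omega$, and every theorem of CLKID$^\omega$ is true in all standard models.*

**Definition 2.2 (Extensions).**

1. A *pure extension* of $(\Sigma,\Phi)$ adds finitely many symbols of any kind and arity, and finitely many productions for the new inductive predicates. Their premises may use all old and new symbols.
2. A *stratified extension* is obtained in finitely many steps. Each step either is a pure extension, or adds an ordinary predicate $D$ with an axiom $\forall\vec x\,(D\vec x\leftrightarrow A(\vec x))$, where $A$ is a formula of the language built so far. We write $\mathrm{Def}$ for the set of these axioms.

Every standard model of $(\Sigma,\Phi)$ expands to a standard model of the extension that satisfies $\mathrm{Def}$. Thus neither kind of extension assumes anything about the original symbols.

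## 3. The Clocked Hydra Statement

### 3.1. The Statement

The signature $\Sigma_0$ has a constant $0$, ordinary predicates $E,S,Q$ of arities $3,2,5$, and unary inductive predicates $T,N$. The set $\Phi_0$ consists of

$$
\frac{}{T0}\qquad \frac{E(u,v,x)\quad Tu\quad Tv}{Tx}\qquad \frac{}{N0}\qquad \frac{S(t',t)\quad Nt'}{Nt}.
$$

Our Hydra has three heads in $T$ and a clock in $N$. In each round every head splits in two and the clock moves to a predecessor. The Hydra then selects three heads among the old and new ones. If it selects only new ones, it may reset the clock.

**Definition 3.1 (Clocked Hydra Statement $H$).** Abbreviate

$$p(x,y,z,t)\ :=\ \forall w\,(Q(x,y,z,t,w)\to w=0).$$

Let $V=\{x,y,z\}$ and $V'=\{x_0,x_1,y_0,y_1,z_0,z_1\}$. Let $H_a$ and $H_b$ be the universal closures of

$$x=0\vee y=0\vee z=0\vee t=0\ \to\ p(x,y,z,t)$$

and

$$
\begin{aligned}
&E(x_0,x_1,x)\wedge E(y_0,y_1,y)\wedge E(z_0,z_1,z)\wedge S(t',t)\\
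&\quad\wedge\bigwedge_{a,b,c\in V\cup V'}p(a,b,c,t')\ \wedge\bigwedge_{a,b,c\in V'}\bigl(\forall u\in N.\ p(a,b,c,u)\bigr)\ \to\ p(x,y,z,t).
\end{aligned}
$$

Then $H$ is the sentence $H_a\wedge H_b\to\forall x,y,z\in T.\ \forall t\in N.\ p(x,y,z,t)$.

The form of $p$ will prevent productions from exploiting it.

### 3.2. A Cyclic Proof of the Statement

**Theorem 3.2.** *$H$ is provable in CLKID$^\omega(\Sigma_0,\Phi_0)$.*

*Proof.* The only companion is

$$H_a,H_b,Tx,Ty,Tz,Nt\vdash p(x,y,z,t).\tag{$*$}$$

Apply the case rule to the four inductive atoms, keeping them. The cases in which one of $x,y,z,t$ is $0$ follow from $H_a$.

In the remaining case, after the equations are eliminated, the antecedent contains the $E$-atoms and the $S$-atom of $H_b$, the atom $Nt'$, and $Ta$ for all $a\in V\cup V'$. By $H_b$ there remain goals of two kinds:

1. $p(a,b,c,t')$, where $a,b,c\in V\cup V'$;
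2. $p(a,b,c,u)$ under a new assumption $Nu$, where $a,b,c\in V'$.

Each follows from a bud $(*)$ by substitution and weakening.

Consider an infinite path. If it eventually uses only buds of the first kind, the $N$-atoms form an infinitely progressing trace. Otherwise, note that each $T$-atom at a visit to $(*)$ descends from a $T$-atom at the preceding visit. König's lemma gives an infinite trace of $T$-atoms, and this trace progresses on every passage to a bud of the second kind. ∎

## 4. The Structure $\mathcal M$

In Sections 4 and 5 we fix a pure extension $(\Sigma',\Phi')$ of $(\Sigma_0,\Phi_0)$. Let $k$ bound the number of variables in each production of $\Phi'$, and choose $e$ with $2^e>k$.

### 4.1. Outline of the Construction

The structure contains an unsatisfiable constraint problem with $2^e$ slots. An observer who remembers only $k$ slots can be given consistent answers for any number of rounds *fixed in advance*. A finite derivation from $\Phi'$ is such an observer.

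The Hydra sets its clock after it has seen the instance, so it always finds a conflict. From a conflict it reaches another instance, and in this way it survives forever.

### 4.2. Definition of the Structure

Words are binary, and $\varepsilon$ is the empty word. A *slot* is a word of length $e$. A *value* for the slot $i$ is a triple $(i,j,l)$, where $j\ne i$ is a slot and $l\in\mathbb N$. Two values *conflict* if, in some order, they have the form

$$(i,j,l),\quad (j,j',l')\qquad\text{with } l'\ge l.$$

Let $\mathcal G$ be the countable random graph. It contains every countable graph as an induced subgraph, and every isomorphism between its finite induced subgraphs extends to an automorphism [6]. We regard the conflict graph as an induced subgraph of $\mathcal G$. We also fix distinct, pairwise non-adjacent vertices $\beta_i$, one for each slot $i$.

The universe of $\mathcal M$ is the disjoint union of the following parts.

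- The *clocks* are the elements of $\mathbb N$. The clock $0$ interprets the constant $0$.
- For each $n\in\mathbb N$, *gadget $n$* has points $g_n^v$ for $|v|\le e$, and points $(n,\gamma,w)$ for $\gamma\in\mathcal G$ and $w\neq\varepsilon$. The points $g_n^\varepsilon$ are called *roots*.
- For each $D\ge1$ there are infinitely many *sheets* of height $D$. Such a sheet $\sigma$ has points $[\sigma,\gamma,w]$ for $\gamma\in\mathcal G$ and $1\le|w|\le D$.
- There is one *marker* for each tuple of the set $B$ defined next.

The set $B$ consists of the following tuples.

- **(B1)** $(x,y,y,1)$, where $x,y$ lie in the same gadget or sheet, have the same word $w$, and have adjacent vertices of $\mathcal G$.
- **(B2)** $(x,y,y,t)$, where $x=(n,\gamma,0)$, $y=(n,\gamma',0)$, the vertices $\gamma,\gamma'$ are adjacent, and $t\ge1$.
- **(B3)** $(g_n^\varepsilon,y,g_n^v,t)$, where $v$ is a prefix of $j$ and
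$$t\ge(e+1)l+e-|v|+2.$$
Here either $y=(n,(i,j,l),0)$ with $l\le n$, or $y=g_n^\varepsilon$ and $(j,l)=(0^e,n+1)$.

The *proper triples* are:

$$
\begin{array}{ll}
(g_n^{v0},\,g_n^{v1},\,g_n^v) & |v|<e,\\
((n,\gamma,0),\,(n,\gamma,1),\,g_n^i) & \gamma=(i,j,l)\text{ a value with }l\le n,\\
((n,\gamma,w0),\,(n,\gamma,w1),\,(n,\gamma,w)), &\\
([\sigma,\gamma,w0],\,[\sigma,\gamma,w1],\,[\sigma,\gamma,w]) & |w|<\text{height of }\sigma,\\
(0,\,0,\,[\sigma,\beta_i,w]) & |w|=\text{height of }\sigma.
\end{array}
$$

The first two entries of a triple are its *premises*. We interpret the ordinary symbols as follows.

- $E(u,v,x)$ holds if $(u,v,x)$ is proper, or $x=0$, or one of $u,v$ is a root.
- $S(t',t)$ holds if $t,t'$ are clocks and $t\le t'+1$.
- $Q(\vec x,w)$ holds if $w=0$ or $w$ is the marker of $\vec x$.
- New constants and functions of $\Sigma'$ take the value $0$. New ordinary predicates are empty.

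Thus $p$ defines the complement of $B$.

**Lemma 4.1 (Hydra Lemma).** *If $T$ is interpreted by the universe and $N$ by $\mathbb N$, then $H$ is false in $\mathcal M$.*

*Proof.* The conclusion of $H$ fails because $B\ne\emptyset$. No tuple of $B$ contains $0$, so $H_a$ holds.

For $H_b$, take $(x,y,z,t)\in B$, and elements satisfying the first four atoms of $H_b$. We must find in $B$ one of the tuples required there to satisfy $p$.

If one of the six new heads is a root $g$, then $(g,g,g,u)$ is in (B3) for large $u$. Otherwise all three triples are proper.

In cases (B1) and (B2), the points $x,y$ are not at the bottom of a sheet, since no two $\beta_i$ are adjacent. Hence $(x_0,y_0,y_0,1)$ is in (B1).

In case (B3) we use $t'\ge t-1\geq 1$. If $|v|<e$, then $(x,y,z_0,t')$ or $(x,y,z_1,t')$ is in (B3). If $v=j$, then $z_0=(n,(j,j',l'),0)$ for some $j'$ and some $l'\le n$. There are two possibilities.

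- If $l'<l$, then $t'\ge(e+1)l+1\ge(e+1)l'+e+2$. So $(x,z_0,x,t')$ is in (B3).
- If $l'\ge l$, then $y$ is not the root, and its value conflicts with $(j,j',l')$. So $(y,z_0,z_0,t')$ is in (B2). ∎

## 5. Interpretation of the Inductive Predicates

For $r\ge1$, enlarge $\mathcal M$ to a structure $\mathcal M_r$ by adding *new points* $\langle v\rangle$ for $|v|\le r$. Declare $\langle\varepsilon\rangle$ to be a root. Add the proper triples

$$(\langle v0\rangle,\langle v1\rangle,\langle v\rangle)\ \text{ for }|v|<r,\qquad (0,0,\langle v\rangle)\ \text{ for }|v|=r.$$

The ordinary symbols are interpreted by the same clauses as before, so $\mathcal M$ is a substructure of $\mathcal M_r$.

**Definition 5.1.** For an inductive predicate $P$ of $\Sigma'$, let $P_r$ be its standard interpretation in $\mathcal M_r$. Let $P^{\mathcal M}$ consist of the tuples of $\mathcal M$ that belong to $P_r$ for every $r$.

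These relations form a closed tuple. Since $T\langle\varepsilon\rangle$ is derivable in $\mathcal M_r$, the set $T^{\mathcal M}$ is the whole universe. Also $N^{\mathcal M}=\mathbb N$.

A map that fixes $0$ and sends roots to roots automatically preserves the improper $E$-triples and the $Q$-tuples ending in $0$. An endomorphism of $(\mathcal M_r,0,E,S,Q)$ preserves derivations, and hence preserves $P_r$.

### 5.1. Definability

**Lemma 5.2 (Definability Lemma).** *Each $P^{\mathcal M}$ is definable in $(\mathcal M,0,E,S,Q)$.*

*Proof.* Suppose not. Enumerate the parameter-free formulas $\theta_1,\theta_2,\dots$ that define subsets of $P^{\mathcal M}$. Choose $\vec a_\nu\in P^{\mathcal M}$ satisfying none of $\theta_1,\dots,\theta_\nu$. It is enough to find a parameter-free formula that holds of infinitely many $\vec a_\nu$ and defines a subset of $P^{\mathcal M}$. We pass to subsequences freely.

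Call the points $[\sigma,\beta_i,w]$ *good*. They form finite binary trees. The *height* of such a point is the height of $\sigma$ minus $|w|$.

*A finite pattern.* List $0$, the entries of $\vec a_\nu$, and the components of all markers among them. We may assume that each place in this list is never good, or is good of constant height, or is good of height tending to infinity. Add the whole subtrees below the good points of constant height. Then close under this rule: if a proper triple has both premises present and nonzero, add its third entry. Call the result $K_\nu$.

Each nonzero point is a premise of at most one proper triple, and the two premises of such a triple differ. So if the last step adds $c$ points to $m$ given ones, then $2c\le m+c$. Hence $|K_\nu|$ is bounded. Moreover, there are $h_\nu\to\infty$ such that each good point of $K_\nu$ either has its whole subtree in $K_\nu$ or has height at least $h_\nu$.

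Roots are defined by $\forall v\forall x\,E(\cdot,v,x)$. The clocks and their order are definable from $S$. We may assume that the isomorphism type of $(K_\nu,\vec a_\nu)$, including these relations, is constant. We may also assume that each difference between consecutive clocks of $K_\nu$ is constant or tends to infinity.

Let $\theta(\vec a)$ say that some map $f:K_\nu\to\mathcal M$ sends $\vec a_\nu$ to $\vec a$ and preserves $0,E,S,Q$, roots, clocks, their order, and the constant differences. This is a first-order formula independent of $\nu$, and every $\vec a_\nu$ satisfies it.

*Extending the map.* Assume $\theta(\vec a)$ and fix $r$. Take $\nu$ so large that $h_\nu>r+|K_\nu|$ and $f$ increases no difference between consecutive clocks. Put $K=K_\nu$. We extend $f$ to an endomorphism of $\mathcal M_r$.

Fix the new points. Send markers outside $K$ to $0$. Extend $f$ to the clocks so that $f(t)\le f(t+1)\le f(t)+1$. These choices ensure that $Q$ and $S$ are preserved. Send all non-good points of gadgets and sheets outside $K$ to $\langle\varepsilon\rangle$. Then roots go to roots.

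Call a good point *free* if its subtree, including the point itself, misses $K$. Map the subtree of each free point of height $r$ isomorphically onto the tree of new points. Let $U$ be the least set containing the free points of height $r$, and every good point outside $K$ that has a child in $U$. Send $U$ to $\langle\varepsilon\rangle$, and send all remaining good points outside $K$ to $0$.

Every good $x\notin K$ of height at least $r+|K|$ belongs to $U$. Indeed, at least one child of $x$ is outside $K$. If $x$ is not free, one can choose such a child whose subtree has fewer points of $K$ than that of $x$. After at most $|K|$ such steps we reach a free point of height at least $r$, and this point is in $U$.

It remains to check a proper triple $(u,v,x)$ of $\mathcal M$.

- If $x$ is not good, then either all three entries are in $K$, or a premise is sent to a root.
- If $x$ is good and in $K$, then either $u,v\in K$, or a premise is in $U$.
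- If $x\in U$ has height greater than $r$, then a premise is in $U$.
- If $x$ is in the subtree of a free point of height $r$, the image is proper.
- In the remaining case $f(x)=0$.

So $f$ is an endomorphism, and $\vec a=f(\vec a_\nu)\in P_r$. As $r$ was arbitrary, $\theta$ defines a subset of $P^{\mathcal M}$. ∎

### 5.2. Minimality

We use the following consequence of Gaifman's theorem [8]. For each formula of a relational language there is $\rho$ such that, in any structure, two tuples with isomorphic $\rho$-neighbourhoods satisfy the formula alike. The isomorphism must send one tuple to the other. Distance is measured in the graph joining points that occur together in a tuple of some relation.

**Lemma 5.3 (Minimality Lemma).** *If $(X_P)_P$ is a closed tuple definable in $(\mathcal M,0,E,S,Q)$, then $P^{\mathcal M}\subseteq X_P$ for all $P$.*

*Proof.* Let $\mathcal M^-$ have the same universe as $\mathcal M$, with these relations:

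- $S$, and the set of proper triples with nonzero premises;
- unary predicates for $0$, for $1$, for roots, and for good points of height $0$;
- four binary relations linking a marker to its components, where the last link is omitted if that component is $1$.

Then $0,E,S,Q$ are definable in $\mathcal M^-$. Let $\rho$ be a locality radius, in $\mathcal M^-$, for formulas defining all the $X_P$. Their parameters are treated as further entries of the tuples.

Give $(n,\gamma,w)$ and $[\sigma,\gamma,w]$ the *depth* $|w|$. Count a marker as part of the gadget or sheet of its first component, and give a marker of (B1) the depth of that component. In $\mathcal M^-$ a sheet has no neighbours outside itself. A path can leave the points of depth at least $2$ in a gadget only through depth $1$. Adjacent points that have depths differ in depth by at most $1$.

Put $\delta=\rho+2$, $D=(2k+2)\delta$ and $r=e+D$. Let $\vec a\in P^{\mathcal M}$, and fix a finite derivation of $P\vec a$ in $\mathcal M_r$. Choose a gadget $n$ and a sheet $\sigma$ of height $D$ that contain no point of the derivation and no parameter. Take $n$ greater than the height of the derivation. We transfer the derivation to $\mathcal M$, one inference at a time.

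*Local maps.* A new point $\langle iw\rangle$, where $i$ is a slot and $w\ne\varepsilon$, has *slot* $i$ and *depth* $|w|$. Let $K$ be a set of points of the derivation containing at most $k$ new points.

A *threshold* for $K$ is a number $\tau\in\{\delta,3\delta,\dots,(2k+1)\delta\}$ at distance at least $\delta$ from all depths of new points of $K$. One exists, since each depth excludes at most one candidate.

An *assignment of level $\lambda$* gives each slot $i$ occurring among the new points of $K$ a value $\alpha(i)=(i,j,l)$ with $\lambda\le l\le n$, so that no two of these values conflict.

Let $f_{\alpha,\tau}$ fix the points of $\mathcal M$, send $\langle v\rangle$ to $g_n^v$ for $|v|\le e$, and satisfy

$$
f_{\alpha,\tau}\langle iw\rangle=\begin{cases}(n,\alpha(i),w)&\text{if }|w|<\tau,\\ [\sigma,\beta_i,w]&\text{if }|w|>\tau.\end{cases}
$$

This is a homomorphism on $K\cup\{0\}$, because no proper triple of new points of $K$ crosses the threshold.

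*Changing the threshold.* We claim that, for a tuple $\vec b$, the truth of $f_{\alpha,\tau}(\vec b)\in X_P$ does not depend on the threshold $\tau$ for $\vec b$.

Let $\tau<\tau'$ be thresholds. The two images differ only at entries of depth between $\tau+\delta$ and $\tau'-\delta$. Some automorphism of $\mathcal G$ sends each $\alpha(i)$ to $\beta_i$, since both families are independent sets. It induces an isomorphism between the parts of gadget $n$ and of $\sigma$ of depths $2,\dots,D-1$. These parts contain the $\rho$-neighbourhoods of the differing entries.

In both images, the other entries and the parameters are at distance at least $2\delta-1>2\rho+1$ from the differing entries. So the whole $\rho$-neighbourhoods are isomorphic, and the claim follows.

*The induction.* We show that if an atom $P'\vec b$ has a subderivation of height $\lambda\ge1$, then $f_{\alpha,\tau}(\vec b)\in X_{P'}$ for all assignments of level $\lambda$ and all thresholds for $\vec b$.

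Let $K$ consist of the values of the variables in the last production. Since $2^e>k$, some slot $j$ does not occur in $K$. Extend $\alpha$ by giving each further slot $i$ of $K$ the value $(i,j,\lambda-1)$. This creates no conflict, so we obtain an assignment $\alpha'$ of level $\lambda-1$. It is also of every lower level.

Choose a threshold $\tau'$ for $K$. The images of the ordinary premises under $f_{\alpha',\tau'}$ are true. The images of the inductive premises belong to $(X_P)_P$ by the induction hypothesis. Closedness gives $f_{\alpha,\tau'}(\vec b)\in X_{P'}$, and the claim lets us replace $\tau'$ by $\tau$.

Since $\vec a$ contains no new point, we obtain $\vec a\in X_P$. ∎

## 6. Main Theorem

**Theorem 6.1 (A Counterexample for All Pure Extensions).** *The sentence $H$ is provable in CLKID$^\omega(\Sigma_0,\Phi_0)$. It is not provable in LKID$(\Sigma',\Phi')$ for any pure extension $(\Sigma',\Phi')$ of $(\Sigma_0,\Phi_0)$.*

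*Proof.* The first assertion is Theorem 3.2. Given $(\Sigma',\Phi')$, construct $\mathcal M$ and interpret the inductive predicates by Definition 5.1. They form a closed tuple. By Lemma 5.2 they give no new definable relations. By Lemma 5.3 they therefore form the least definable closed tuple.

Thus $\mathcal M$ is a Henkin model of $(\Sigma',\Phi')$. It falsifies $H$ by Lemma 4.1, and Theorem 2.1 applies. ∎

The successor axioms allowed in [2] are absent here. With them, added productions could define addition and multiplication, which leads to the setting of the equivalence theorem in [3].

## 7. Fixed Points in Models of Stratified Definitions

We now turn to stratified extensions of an arbitrary system $(\Sigma,\Phi)$. Repeat the following step $\omega$ times: add a defined predicate for each formula of the current language, and a fresh copy of each finite system of productions over that language. Let $\mathbb T$ contain the defining axioms, and the axioms saying that $\Phi$ and each added system are interpreted by their least definable closed tuples.

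Fix an infinite model of $\mathbb T$. Definable sets may be sets of tuples, and their finite disjoint unions are coded by tuples. **All fixed points $\mu$ and $\nu$ are taken among definable sets.**

A *Horn operator* is built from set variables and definable relations by $\wedge,\vee,\exists$ and $\mu$. These operators exist and send definable families to definable families. To see this, turn parameters into extra arguments and flatten nested recursions into one system of productions, as in [4].

The flattening remains valid among definable sets. If $(U,Z)$ is the least definable pair with $F(Z,U)\subseteq Z$ and $G(Z,U)\subseteq U$, then $U$ is a prefixed point of $U'\mapsto G(\mu Z.F(Z,U'),U')$. Every other definable prefixed point $U'$ gives such a pair $(U',\mu Z.F(Z,U'))$, and so contains $U$.

**Definition 7.1 (Inductive Sets and Rankings).** An *inductive set* is a definable set $R$, with a definable subset $R_0$ and a definable relation $a\Leftarrow\vec b$ between $R$ and $R^h$, for some $h\ge1$. We call $\vec b$ *premises* of $a$, and put

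$$X^+=R_0\cup\{a\mid a\Leftarrow\vec b\text{ for some }\vec b\in X^h\}.$$

We require that $R$ be the only definable $X\subseteq R$ with $X^+\subseteq X$. In particular $R=R^+$.

A definable $Y\subseteq R$ is *grounded* if it is an inductive set with the restricted data.

A *ranking* of $R$ is a definable linear preorder $\preceq$ such that each nonempty definable subset has a minimal element, and each $a\notin R_0$ has premises that are all $\prec a$.

If $Y$ is grounded and $a\in Y^+$, then $Y\cup\{a\}$ is grounded. The disjoint union $R\sqcup Y$ is again an inductive set.

The next lemma uses an inductive set as a clock for iterating an operator. Its proof adapts the Zermelo–Bourbaki–Witt tower argument.

**Lemma 7.2 (Dichotomy Lemma).** *Let $R$ be an inductive set without a ranking, and $G$ a Horn operator on subsets of a definable set $C$. Let $(A_y)_{y\in R}$ be the least definable family with*

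$$A_y=C\quad(y\in R_0),\qquad A_y=\bigcup_{y\Leftarrow\vec b}G(A_{b_1}\cap\dots\cap A_{b_h})\quad(y\notin R_0).$$

*Then some $A_b$ is a fixed point of $G$ containing every definable $X$ with $X\subseteq G(X)$. That is, $A_b=\nu Z.G(Z)$.*

*Proof.* The family exists because its equations are given by a Horn operator. Call $X$ a *cut* if $G(X)\subseteq X$ and, for every $y$, either $A_y\supseteq X$ or $A_y\subseteq G(X)$.

The set $C$ is a cut. If $X$ is a cut, so is $G(X)$. Indeed, let $y\notin R_0$. If some premises of $y$ satisfy $A_{b_i}\supseteq X$ for all $i$, then $A_y\supseteq G(X)$. Otherwise $A_y\subseteq G(G(X))$.

We show by induction on $y\in R$ that every $A_z\supseteq A_y$ is a cut. This is clear on $R_0$. If it holds for some premises of $y$, their sets are comparable. Let $X$ be the smallest. Then $A_z\supseteq A_y\supseteq G(X)$ implies $A_z\supseteq X$ or $A_z=G(X)$, and in both cases $A_z$ is a cut. Therefore

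$$y\preceq z\iff A_y\supseteq A_z$$

is a linear preorder.

Suppose that a nonempty definable $K\subseteq R$ has no minimal element. We show by induction on $y$ that $A_z\subsetneq A_y$ for all $z\in K$. The weak inclusions are trivial on $R_0$. In the inductive step, with $X$ as above, $A_z\subsetneq X$ gives $A_z\subseteq G(X)\subseteq A_y$. In both cases equality would make $z$ minimal in $K$. Taking $y\in K$ gives a contradiction.

Now let $y\notin R_0$. Choose premises whose largest entry $b$ is minimal. Then $A_y=G(A_b)\subseteq A_b$. If no $A_b$ were a fixed point, $\preceq$ would be a ranking. So some $A_b$ is a fixed point. Finally, a definable $X\subseteq G(X)$ is contained in every $A_y$, by induction on $y$. ∎

**Lemma 7.3 (Fixed Point Lemma).** *If some inductive set has no ranking, then every finite nesting of $\mu$ and $\nu$ over a Horn operator exists.*

*Proof.* Call a monotone operator $F$ *approximable* if there is a Horn operator $F_w$, with parameters $w$, such that on each definable family of arguments $F$ agrees with some single $F_w$. We show that if $F(Z,U)$ is approximable, then $\mu Z.F(Z,U)$ and $\nu Z.F(Z,U)$ exist and are approximable in $U$. Fix a definable family $(U_v)$.

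For $\mu$, put $G_w(U)=\mu Z.F_w(Z,U)$. Call $w$ *suitable* if $F_w$ agrees with $F$ at $(G_{w'}(U_v),U_v)$ for all $w',v$. Suitable parameters exist, and for them $G_w(U_v)$ is a fixed point of $F(\cdot,U_v)$.

If $w,w'$ are suitable, each of $G_w(U_v)$ and $G_{w'}(U_v)$ is a fixed point of the other's operator. Hence they are equal. Given a definable prefixed point $X$ of $F(\cdot,U_v)$, choose a suitable $w$ for which $F_w$ also agrees with $F$ at $(X,U_v)$. Then $G_w(U_v)\subseteq X$. So $G_w(U_v)=\mu Z.F(Z,U_v)$ for all suitable $w$ and all $v$.

For $\nu$, fix an inductive set without a ranking. Let $A_b(w,U)$ be the set of Lemma 7.2 for the operator $F_w(\cdot,U)$. It is given by a Horn operator in $U$ with parameters $b,w$. Apply that lemma to the operator acting on all sections $(w,v)$ at once. We obtain one $b$ such that

$$A_b(w,U_v)=\nu Z.F_w(Z,U_v)\quad\text{for all }w,v.$$

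The argument for $\mu$, with inclusions reversed, now gives one $w$ with $A_b(w,U_v)=\nu Z.F(Z,U_v)$ for all $v$. ∎

## 8. Equivalence for Stratified Extensions

We keep the model of Section 7. We are in the *ranked case* if all inductive sets have rankings, and in the *unranked case* otherwise.

### 8.1. Games and Attacks

A *game* has a definable set of positions, a definable subset of *lost* positions, and finitely many *actions*. Each action has a priority in $\{1,\dots,d\}$, a definable set of positions where it is enabled, and a definable relation giving its *responses*, which are positions.

Let $\mathrm{Pre}(Z_1,\dots,Z_d)$ consist of the positions that are not lost and at which, for each $i$, every enabled action of priority $i$ has a response in $Z_i$. This is a Horn operator. The *winning region* is

$$W=\eta_dZ_d\cdots\eta_1Z_1.\,\mathrm{Pre}(Z_1,\dots,Z_d),$$

where $\eta_i=\mu$ for odd $i$ and $\eta_i=\nu$ for even $i$.

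In the unranked case $W$ exists by Lemma 7.3. In the ranked case we use only the *trivial game*. It has one position, which is not lost, and one looping action of priority $1$, so that $W=\emptyset$.

Given a game $G$, a priority $j$ and a definable set $Y$ of positions, define $G[j,Y]$ as follows. Declare a position lost also when an enabled action of priority $j$ has no response in $Y$, or one of higher priority has no response in $W$. Then delete all actions of priority at least $j$. Write $W[j,Y]$ for the winning region of this game. Unfolding the outer fixed points gives

$$W=\eta_jY.\,W[j,Y],\qquad W=\mathrm{Pre}(W,\dots,W).\tag{1}$$

Next consider finite sets of *registers* holding elements of an inductive set $R$. There are two kinds of *operation*.

- An *unfolding* of a register is enabled if its value $a$ is outside $R_0$. It keeps all registers and adds $h$ specified ones, which receive premises of $a$. Each old register is its own *parent*. The unfolded register is also the parent of the added ones, and these links *progress*.
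- A *rearrangement* is a parent relation from one set of registers to another. It is enabled if any two parents of the same register hold equal values. A register with a parent receives that value. The others are *fresh* and may receive any values.

A *trace* follows links from parents to children. It may start after any finite number of operations.

A false sequent with a cyclic proof will give an object of the following kind. Nontrivial games are needed only for the induction.

**Definition 8.1 (Attack).** An *attack* over $R$ consists of:

- a game $G_0$, the *target*, and games $G_1,\dots,G_m$, the *resources*, with winning regions $W_i$;
- a finite directed multigraph with a set of registers at each vertex, each edge being labelled by actions $\alpha_0,\dots,\alpha_m$ and an operation $o$ between the register sets of its ends;
- a definable set $\mathcal B$ of *configurations* $(q,x_0,\dots,x_m,\vec a)$, where $q$ is a vertex, $x_i$ is a position of $G_i$, and $\vec a$ gives values to the registers of $q$.

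We require the following conditions.

- **(A1)** In each configuration of $\mathcal B$, the position $x_0$ is neither winning nor lost, and $x_i\in W_i$ for $i\ge1$.
- **(A2)** Take a configuration of $\mathcal B$ and an action $\alpha_0$ enabled at $x_0$ with no response in $W_0$. Then there are enabled actions $\alpha_1,\dots,\alpha_m$ and an enabled operation $o$ with this property. For all responses $x_i'\in W_i$ to $\alpha_i$ ($i\geq1$), and every choice of premises if $o$ is an unfolding, some edge $q\to q'$ with label $(\vec\alpha,o)$ leads to a configuration $(q',x_0',\dots,x_m',\vec a')\in\mathcal B$. Here $x_0'$ is a response to $\alpha_0$, and $\vec a'$ is an outcome of $o$ with the chosen premises.
- **(A3)** On each infinite path, there is an infinitely progressing trace, or the largest priority occurring infinitely often is even for the target or odd for some resource.

The *width* is the largest number of registers at a vertex. An attack is *plain* if it has no resources and its target is trivial.

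By (1), (A1) and (A2), every configuration of $\mathcal B$ has a successor in $\mathcal B$. In particular, every label supplied by (A2) occurs on an edge.

### 8.2. Every Attack Is Empty

Steps 2 and 3 below use the strengthening of fixed point invariants due to Kozen [10]. Tracking the descendants of all registers is related to ranking constructions for size-change termination [1]. The set $J$ in Step 7 is modelled on Buchholz's proof that the multiset order is well founded [13].

**Lemma 8.2 (Attack Lemma).** *In the unranked case every attack has $\mathcal B=\emptyset$. In the ranked case every plain attack has $\mathcal B=\emptyset$.*

*Proof.* We argue for all inductive sets at once, by main induction on the width $n$ and side induction on the number of vertices and edges.

**Step 1. Components.** Suppose that the graph is not strongly connected. The configurations over a terminal strongly connected component form a smaller attack, so there are none. Delete that component and use the side induction again. If there are no edges, $\mathcal B$ is empty. So assume that the graph is strongly connected and has an edge.

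**Step 2. Resources.** Suppose that the largest priority $j$ on the edges for a resource $G_i$ is odd. Let $Y$ consist of the positions of $W_i$ that do not occur as $x_i$ in $\mathcal B$. Let $\mathcal B'$ consist of the configurations of $\mathcal B$ with $x_i\in W_i[j,Y]$. Note that $W_i[j,Y]\subseteq W_i$.

At such a configuration, (A2) cannot supply an action $\alpha_i$ of priority $j$. That action would have a response in $Y$, which would then occur in $\mathcal B$. Hence $\mathcal B'$ is an attack after we replace $G_i$ by $G_i[j,Y]$ and delete the edges on which $\alpha_i$ has priority $j$.

So $\mathcal B'=\emptyset$, which means $W_i[j,Y]\subseteq Y$. By (1) we get $W_i\subseteq Y$, and $\mathcal B=\emptyset$.

**Step 3. The target.** Suppose that the largest target priority $j$ on the edges is even. Let $Y$ be $W_0$ together with all target positions occurring in $\mathcal B$. Let $\mathcal B'$ consist of the configurations of $\mathcal B$ with $x_0\notin W_0[j,Y]$. Note that $W_0[j,Y]\supseteq W_0$.

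By (A2), at a configuration of $\mathcal B$ each enabled target action of priority above $j$ has a response in $W_0$, and each one of priority $j$ has a response in $Y$. So $x_0$ is not lost in $G_0[j,Y]$. Hence $\mathcal B'$ is an attack with this target, on the graph without the edges of target priority $j$.

So $\mathcal B'=\emptyset$, which gives $Y\subseteq W_0[j,Y]$. By (1) we get $Y\subseteq W_0$, and $\mathcal B=\emptyset$.

**Step 4. Safe sets.** In the remaining situation, a path using every edge infinitely often has an infinitely progressing trace. Any finite path can be repeated infinitely often within such a path. So every finite path has a trace from its start to its end. In particular $n\ge1$.

For a finite path ending at $q$, let $\Theta$ be the set of registers of $q$ reached by traces from its start. Let $\mathcal P$ be the finite set of all these pairs $(q,\Theta)$. Each $\Theta$ is nonempty.

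Call $X\subseteq R$ *safe* if, for each $(q,\Theta)\in\mathcal P$, no configuration of $\mathcal B$ at $q$ has all its $\Theta$-values in $X$. The empty set is safe. A set is safe exactly when its subsets of size at most $n$ are safe. It suffices to prove that $R$ is safe.

**Step 5. A family $\mathcal W$ of safe sets.** In the ranked case put $\mathcal W=\{\emptyset\}$.

In the unranked case, consider all sets $I$ of at most $n$ register names from the attack, and all operations between them without fresh registers. Each operation is a relation on register names with some links marked as progressing. A Büchi automaton recognizes the infinite words of operations that have an infinitely progressing trace. The complement of a Büchi-recognizable language is recognized by a deterministic parity automaton [16].

Take such an automaton $\mathcal D$ with all states reachable. It accepts when the largest recurring priority is even. Since finite prefixes do not matter, it accepts the same language from every state.

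Define a game $\mathcal K$ with positions $(s,I,\vec a)$, where $s$ is a state and $\vec a\in R^I$. A position is lost if its set of values is unsafe. The action $(s,I,o)$ has the priority of $s$, and is enabled at $(s,I,\vec a)$ when $o$ is enabled. Its responses consist of the next state of $\mathcal D$ and an outcome of $o$.

Whether a position is winning does not depend on $s$. To see this, take $\mathcal K$ as both target and resource, with no registers. The vertices are the triples $(s,s',I)$, and each edge performs the same operation in both games. The configurations are the pairs $(s,I,\vec a),(s',I,\vec a)$ of which only the second is winning. This is an attack; (A3) holds because the two runs both accept or both reject. Its width is $0<n$, so it is empty.

Similarly, the non-winning positions with $I=\emptyset$ form an attack of width $0$ with target $\mathcal K$ and no resources. So there are none.

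Finally, a rearrangement turns a winning position into any given arrangement of some of its values. Hence there is a definable family $\mathcal W$ of safe sets of size at most $n$ such that a position is winning exactly when its set of values is in $\mathcal W$. This family contains $\emptyset$ and is closed under subsets.

**Step 6. Freezing a register.** Let $Y$ be grounded and $a\in Y^+$. A *colouring* of a vertex gives each register a colour in $\{0,1,2,3\}$. A configuration *fits* the colouring if

- the values of colour $1$ form a set in $\mathcal W$;
- the values of colour $2$ equal $a$;
- the values of colour $3$ lie in $Y$.

Colourings propagate along edges. Fresh registers get colour $0$. Other registers get the largest colour of a parent, except that a progressing link turns $2$ into $3$.

*Claim. Let $\mathcal X$ be a set of coloured vertices closed under propagation. Suppose that every member of $\mathcal X$ fitted by a configuration of $\mathcal B$ uses colour $2$. Then no configuration of $\mathcal B$ fits a member of $\mathcal X$. This holds for any attack over $R$ of width at most $n$ with the same register names, even if (A1) and (A2) are known only at the configurations fitting members of $\mathcal X$.*

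To prove this, we build an attack over $R\sqcup Y$. Its vertices are the members of $\mathcal X$ that use colour $2$, paired with states of $\mathcal D$. Its configurations are the fitting ones, represented as follows.

- Registers of colours $0$ and $3$ remain registers, with values in the summands $R$ and $Y$ respectively.
- Registers of colour $1$, with the state of $\mathcal D$, form the position of an additional resource $\mathcal K$.
- Registers of colour $2$ are omitted, since their value is known.

In the ranked case colour $1$ is not used, and we omit $\mathcal D$ and $\mathcal K$. The new attack is then plain.

Each old operation splits into an action of $\mathcal K$ and an operation on the remaining registers, by keeping only links within one colour. An unfolding of colour $2$ becomes a rearrangement with $h$ fresh registers. We fill these with premises of $a$ in $Y$, which exist because $a\in Y^+\setminus R_0$ when the unfolding is enabled.

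Condition (A1) is clear. For (A2), use the split form of the old choice. Responses and premises in the new attack give responses and premises in the old one. The resulting old configuration fits the propagated colouring. By hypothesis this colouring uses colour $2$, so we have a new configuration.

For (A3), colours never decrease along an old trace, so they are eventually constant. If the trace progresses infinitely often, its final colour is not $2$. If it is $0$ or $3$, a tail of the trace survives. If it is $1$, then $\mathcal D$ rejects, and the additional resource has an odd largest recurring priority.

The new attack has width less than $n$, so it is empty. This proves the claim.

We deduce, for grounded $Y$ and $a\in Y^+$:

$$\text{if }X\cup Y\text{ is safe for all }X\in\mathcal W,\text{ then so is }X\cup Y\cup\{a\}\text{ for all }X\in\mathcal W.\tag{2}$$

Indeed, let $\mathcal X$ contain the coloured vertices $q$ whose set $\Theta$ of registers of nonzero colour satisfies $(q,\Theta)\in\mathcal P$. The assumption of (2) is the hypothesis of the claim. A configuration witnessing that $X\cup Y\cup\{a\}$ is unsafe would fit a member of $\mathcal X$.

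**Step 7. The set $R$ is safe.**

*Ranked case.* Suppose not. Choose $y$ minimal such that $\{z\mid z\preceq y\}$ is unsafe. Then $Y=\{z\mid z\prec y\}$ is safe and grounded, and each $z\preceq y$ lies in $Y^+$. By (2) we can add any $n$ such elements to $Y$, one at a time, keeping the set safe and grounded. This contradicts the choice of $y$.

*Unranked case.* Put

$$J=\{a\in R\mid X\cup\{a\}\in\mathcal W\text{ for all }X\in\mathcal W\text{ with }|X|<n\},\qquad Y=\mu Z.\,(J\cap Z^+).$$

The set $J$ is definable. The set $Y$ is grounded, because $Y\cap Z^+=J\cap Z^+$ for $Z\subseteq Y$. By adding elements of $J$ one at a time we obtain:

$$\text{for }X\in\mathcal W,\text{ every subset of }X\cup Y\text{ of size at most }n\text{ is in }\mathcal W.\tag{3}$$

Let $a\in Y^+$. By (2) and (3), $X\cup Y\cup\{a\}$ is safe for all $X\in\mathcal W$. We show that $a\in J$ by a second use of the claim.

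Take the target $\mathcal K$ and no resources. Take vertices $(s,I)$ with register set $I$, and one edge for each action, labelled by that action and its operation. The configurations are the non-winning positions of $\mathcal K$, with the registers holding the same values as the position. Condition (A2) holds by copying the operation, and (A3) holds by the choice of $\mathcal D$.

Let $\mathcal X$ consist of all colourings without colour $0$. It is closed under propagation, since there are no fresh registers. A fitting configuration has a safe set of values, so it satisfies (A1). By (3), its colouring must use colour $2$.

The claim says that there is no fitting configuration. Hence $X\cup\{a\}\in\mathcal W$ whenever $X\in\mathcal W$ and $|X|<n$. That is, $a\in J$.

We have shown that $Y^+\subseteq J\cap Y^+=Y$. Therefore $Y=R$, and $R$ is safe by (3). ∎

### 8.3. The Equivalence Theorem

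**Theorem 8.3 (Equivalence for Stratified Extensions).** *Let $(\Sigma,\Phi)$ be any inductive definition system. If $\Gamma\vdash\Delta$ is provable in CLKID$^\omega(\Sigma,\Phi)$, then $\mathrm{Def},\Gamma\vdash\Delta$ is provable in LKID over some stratified extension. Consequently, the two systems prove the same sequents when both may use stratified extensions.*

*Proof.* Every finite part of $\mathbb T$ holds in all Henkin models of some stratified extension that satisfy its defining axioms. By compactness and Theorem 2.1, it suffices to show that $\Gamma\vdash\Delta$ is true in every model of $\mathbb T$. A finite model is standard, since all its relations are definable. So consider an infinite one.

Let $R$ be the disjoint union of the interpretations of the inductive predicates of $\Sigma$ and one extra element $*$. Put $R_0=\{*\}$. Let $a\Leftarrow\vec b$ mean that some production instance with true ordinary premises has conclusion $a$ and inductive premises $\vec b$, padded with $*$ to a common length. This is an inductive set.

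Turn the cyclic proof into a graph by identifying buds with their companions. The registers of a sequent are the inductive atoms of its antecedent. Its configurations are the values of these atoms under valuations that falsify the sequent.

For a rule other than a case rule, label the edge to each premise with the rearrangement given by the trace relation. A valuation falsifying the conclusion yields one falsifying some premise, with equal values at related atoms.

For a case rule, insert an intermediate vertex before each premise. The edge into that vertex unfolds the principal atom. The edge out of it is the rearrangement that keeps the retained atoms and sends the added registers to the case-descendants. Its configurations are the register values that this rearrangement can turn into a configuration of the premise. Every choice of premises for the principal atom comes from a production instance, which gives a valuation falsifying the corresponding case.

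With the trivial target, (A1) and (A2) therefore hold. Condition (A3) is the global trace condition. We have a plain attack, and Lemma 8.2 says that it has no configurations. Hence no valuation falsifies $\Gamma\vdash\Delta$.

For the last assertion, a stratified extension of a stratified extension is again one, and the converse inclusion is in Theorem 2.1. ∎

In particular, $H$ has an LKID proof in a stratified extension, although it has none in any pure extension.

## 9. Conclusion

Theorem 6.1 strengthens the separation of Berardi and Tatsuta: one cyclic theorem stays unprovable by explicit induction under all additional productions. Theorem 8.3 shows that no such example survives when productions may have stratified first-order side conditions. In that form the Brotherston–Simpson conjecture is true, without arithmetic.

The proof of Theorem 8.3 uses productions with several inductive premises, and arities that depend on the cyclic proof. It does not settle the question of Cohen and Rowe [7] for transitive closure logic, whose built-in recursion is linear.
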